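\documentclass[12pt]{article}
\title{\bf Freeness of conic-line arrangements is not determined by combinatorics and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\proofstart}{\noindent{\bf Proof.} }
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\maketitle

\begin{abstract}
We construct two arrangements of five lines and two smooth conics in the
complex projective plane, one free and the other not. They have the same
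combinatorics and belong to a connected equisingular family. Their
singularities are quasi-homogeneous, and corresponding singularities are
analytically isomorphic. This answers two questions of Schenck and
Toh\u{a}neanu on Terao's conjecture for conic-line arrangements.
The proof applies Yoshinaga's criterion to a form of Ziegler's restriction
which records the curvature of the branches. We also show that, for curves
of even degree with such singularities, freeness is a topological invariant.
\end{abstract}

\section{Introduction}

A reduced curve $C\subset\bbP^2$ over $\bbC$ is called free, with exponents
$(d_1,d_2)$, when its logarithmic vector fields modulo the Euler field form a
free module on two generators of degrees $d_1$ and $d_2$.
Terao's conjecture predicts that the freeness of a union of lines can be read
from its intersection lattice. We study the same problem for conic-line
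arrangements, that is, unions of lines and smooth conics.
For two such arrangements with the same combinatorics, consider the following
additional conditions.
\begin{itemize}
\item[(1)] All their singularities are quasi-homogeneous.
\item[(2)] Corresponding singularities are analytically isomorphic.
\item[(3)] They are members of a connected equisingular family.
\end{itemize}
Schenck and Toh\u{a}neanu \cite{st} found a free and a non-free conic-line
arrangement with the same combinatorics. In their examples a singularity fails
to be quasi-homogeneous, and the two total Tjurina numbers differ. So the
logarithmic bundles are already distinguished by their Chern classes, which
cannot happen for lines. At the end of \cite{st} they ask whether there is a
counterexample satisfying (2), and whether there is one satisfying (1).
Dimca \cite[\S3]{di2} conjectured that even the defect $\nu(C)$, which
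measures the failure of freeness, depends only on the degree and the analytic
types of the singularities.

The nearest results known to us are the following. Terao's conjecture holds
for at most $17$ complex lines \cite{as,mss}, and Tsujie \cite{ts} has
disproved it over $\mathbb{F}_{121}$. There are complex line arrangements with
the same lattice and different defects, but they are not free \cite{gt}.
If one fixes only the number of singular points of each type, and forgets the
incidences, then freeness is not determined even for lines \cite{mv}.
Pokora \cite{po} studies this numerical form of the problem for conic-line
arrangements, and proves it in even degree when all singularities are simple.

We answer both questions of Schenck and Toh\u{a}neanu with one pair.
Let $C_t$ be the curve
$$
(x^2-z^2)(y^2-z^2)(x-y)
\Bigl(\bigl(2xy-t(x+y)z\bigr)^2-(x+y-2tz)^2z^2\Bigr)=0 .
$$
For $t\neq\pm1,\pm3$ it consists of five lines and two smooth conics, and its
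combinatorics does not depend on $t$. We prove that $C_t$ is free exactly when
$t\neq0$, and that
\begin{itemize}
\item[] the free arrangement $C_{\sqrt{10}}$ and the non-free arrangement
$C_0$ satisfy (1), (2) and (3) simultaneously (Theorem \ref{thm:main}).
\end{itemize}
In particular, Dimca's conjecture fails for conic-line arrangements.
Terao's conjecture for complex line arrangements is not decided by this
example.

The method comes from Yoshinaga \cite{yo}. He showed that a line arrangement
is free precisely when its second Chern class equals the product of the
exponents of the Ziegler restriction to one of its lines. The Chern class is
combinatorial, whereas these exponents need not be: Ziegler \cite{zie} observed
that they jump for four points with multiplicities $(3,3,1,1)$.
In \S\ref{sec:res} we compute the restriction when the other components are
curved. At a quadruple point Ziegler's condition acquires one extra term.
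In \S\ref{sec:nine} we realize the $(3,3,1,1)$ jump, with these extra terms,
inside a single combinatorial type.

In \S\ref{sec:even} we prove a complementary positive result. In even degree,
for a class of singularities containing those of $C_t$, the defect is given
by a topological formula (Theorem \ref{thm:even}). So an example like ours
must have odd degree.

\section{Preliminaries}

Let $S=\bbC[x,y,z]$, and let $C=\{f=0\}$ be a reduced curve of degree $d$.
Put
$$
D(C)=\{\theta\in\mathrm{Der}_\bbC(S)\ |\ \theta f\in fS\},\qquad
D_0(C)=D(C)/S\theta_E,
$$
where $\theta_E$ is the Euler field. A derivation is graded by the degree of
its coefficients. The sheaf $\calE$ associated with $D_0(C)$ is a vector bundle
of rank two on $\bbP^2$. Its twist $\calE(1)$ is the sheaf of vector fields
tangent to $C$, and $H^0(\calE(j))=D_0(C)_j$. If $\tau(C)$ is the sum of the
Tjurina numbers of the singularities, then (see \cite{dse})
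\begin{equation}\label{eq:chern}
c_1(\calE)=1-d,\qquad c_2(\calE)=(d-1)^2-\tau(C).
\end{equation}
We write
$$
r(C)=\min\{j\ |\ H^0(\calE(j))\neq0\},\qquad
\nu(C)=\max_j\,\dim H^1(\calE(j)).
$$
The curve is {\bf free} with exponents $(d_1,d_2)$ if
$\calE\cong\calO(-d_1)\oplus\calO(-d_2)$. Freeness is equivalent to $\nu(C)=0$.
The curve is {\bf nearly free} if $\nu(C)=1$.

The next theorem is due to Yoshinaga \cite[Theorem 3.2]{yo} for line
arrangements; for curves see Abe and Dimca \cite{ad}. We include the short
proof.

\begin{Thm}\label{thm:yo}
Let $H$ be a line and $\calE|_H\cong\calO_H(-d_1)\oplus\calO_H(-d_2)$.
The cokernel of the restriction map
$$
\bigoplus_jH^0(\calE(j))\longrightarrow\bigoplus_jH^0(\calE(j)|_H)
$$
has dimension $c_2(\calE)-d_1d_2$. The curve $C$ is free if and only if
$c_2(\calE)=d_1d_2$, and then its exponents are $(d_1,d_2)$.
\end{Thm}

\proofstart
Put $\calE'=\calO(-d_1)\oplus\calO(-d_2)$. In degree $j$ the kernel of the
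restriction map is $H^0(\calE(j-1))$. Therefore the part of the cokernel of
degree at most $j$ has dimension $h^0(\calE'(j))-h^0(\calE(j))$.
For large $j$ this is a difference of Euler characteristics, which equals
$c_2(\calE)-d_1d_2$ by Riemann--Roch.
If the cokernel vanishes, we can lift the two generators and obtain a map
$\calE'\to\calE$ which is an isomorphism along $H$. Its determinant is a
non-zero constant, so it is an isomorphism. The converse is clear.
\proofend

We also use the following formula of Dimca.

\begin{Thm}\label{thm:nu}
{\normalfont (\cite[Theorem 1.2]{di1}, see also \cite[\S2]{di2})}
Let $d\geq3$ and $r=r(C)$. Then
$$
\nu(C)=
\begin{cases}
c_2(\calE)-r(d-1-r)&\mbox{if } r<d/2,\\
c_2(\calE)-\lfloor (d-1)^2/4\rfloor&\mbox{if } r\geq(d-2)/2.
\end{cases}
$$
\end{Thm}

A singularity is {\bf quasi-homogeneous} if it has a weighted homogeneous
equation in suitable analytic coordinates. Its Tjurina number then equals its
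Milnor number. It is {\bf ordinary} if its branches are smooth and pairwise
transversal. We need two standard facts \cite{agv}.
\begin{itemize}
\item An ordinary point of multiplicity $m\leq4$ is analytically isomorphic to
its tangent cone. Thus it is quasi-homogeneous with Tjurina number $(m-1)^2$.
For $m=4$ its analytic type is given by the cross-ratio of the tangents, taken
up to reordering.
\item Two smooth branches with intersection multiplicity two, together with a
smooth branch transversal to both, form the singularity
$D_6:u(v^2-u^4)=0$. It is quasi-homogeneous with Tjurina number $6$.
\end{itemize}

\begin{Def}
Two conic-line arrangements have the {\bf same combinatorics} if there are
bijections between their components and between their singular points which
preserve degrees, incidences and local intersection multiplicities.
\end{Def}

\section{Restriction to a line}
\label{sec:res}

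Throughout this section $H$ is a line contained in $C$. We assume that every
singular point of $C$ on $H$ is ordinary of multiplicity at most four.
For such a point $p$, let $m_p\in\{1,2,3\}$ be the number of branches at $p$
other than $H$. By B\'ezout's theorem $\sum_pm_p=d-1$.

Choose homogeneous coordinates $(u:v:w)$ with $H=\{u=0\}$. Each class in
$D_0(C)$ has a unique representative which kills $u$, say
$A\del_v+B\del_w$. Using the pair $(A,B)$ we regard $\calE$ as a subsheaf of
$\calO^2$.

We identify a point $(0:p:1)$ with the number $p$. In the chart $w=1$ the
branches at $p$ other than $H$ have expansions
$$
v=p+a_iu+b_iu^2+O(u^3)\qquad(i=1,\dots,m_p),
$$
where the $a_i$ are distinct.

\begin{Def}\label{def:gamma}
Put $\gamma_p=0$ if $m_p\leq2$, and
$$
\gamma_p=\sum_{i=1}^3\frac{b_i}{\prod_{j\neq i}(a_i-a_j)}
\qquad\mbox{if } m_p=3 .
$$
Let $\calM\subset\calO_H^2$ be the subsheaf of pairs $(A,B)$ which satisfy
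\begin{equation}\label{eq:cond}
A-pB+\gamma_p(v-p)^2B\equiv0\pmod{(v-p)^{m_p}}
\end{equation}
at every singular point $p$ of $C$ on $H$. At the point $\infty=(0:1:0)$, the
number $\gamma_\infty$ and the condition are obtained from the case $p=0$ by
interchanging $v$ with $w$ and $A$ with $B$.
\end{Def}

For a line arrangement every $\gamma_p$ is zero, and (\ref{eq:cond}) defines
Ziegler's multirestriction.

\begin{Prop}\label{prop:res}
Setting $u=0$ gives an isomorphism $\calE|_H\cong\calM$.
\end{Prop}

\proofstart
The inclusion $\calE\subset\calO^2$ is an equality away from the components of
$C$ other than $H$. So $\calE|_H\to\calO_H^2$ is injective, and its cokernel
has length $d-1$ by (\ref{eq:chern}). The quotient $\calO_H^2/\calM$ has length
$\sum m_p=d-1$ as well. Hence it is enough to show that a local section
$(A,B)$ of $\calE$ near $p$ satisfies (\ref{eq:cond}) on $H$.

After replacing $v$ by $v-pw$ and $A$ by $A-pB$, we may assume $p=0$.
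In the chart $w=1$ the section is the vector field
$$
-uB\,\del_u+(A-vB)\,\del_v .
$$
It is tangent to a branch $v=\varphi(u)$ exactly when
$A=(\varphi-u\varphi')B$ along that branch. For the $i$-th branch this gives
\begin{equation}\label{eq:branch}
A(u,\varphi_i(u))\equiv-b_iB(0,0)\,u^2\pmod{u^3}.
\end{equation}
Let $A_0+A_1+A_2+\cdots$ be the Taylor expansion of $A$ into homogeneous
parts. From (\ref{eq:branch}) we get $A_0=0$, which is (\ref{eq:cond}) for
$m_p=1$. If $m_p\geq2$, the linear form $A_1$ vanishes at $(1,a_1)$ and
$(1,a_2)$, so $A_1=0$. This settles $m_p=2$. If $m_p=3$, we have in addition
$A_2(1,a_i)=-b_iB(0,0)$ for $i=1,2,3$. By Lagrange interpolation the
coefficient of $v^2$ in $A_2$ is $-\gamma_0B(0,0)$, which is (\ref{eq:cond}).
\proofend

We apply this to the multiplicities $(3,3,1,1)$.

\begin{Prop}\label{prop:3311}
Suppose that $d=9$ and that the singular points of $C$ on $H$ are
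$0,\infty,p_1,p_2$, with $m_0=m_\infty=3$ and $m_{p_1}=m_{p_2}=1$. Put
$$
\Delta=p_1+p_2+\gamma_0\,p_1p_2+\gamma_\infty .
$$
Then $\calE|_H\cong\calO_H(-4)^2$ if $\Delta\neq0$, and
$\calE|_H\cong\calO_H(-3)\oplus\calO_H(-5)$ if $\Delta=0$.
\end{Prop}

\proofstart
We compute $H^0(\calM(3))$. A pair of cubic forms satisfies the conditions at
$0$ and $\infty$ if and only if
$$
A=\alpha v^3-\gamma_0\beta\,v^2w,\qquad
B=\beta w^3-\gamma_\infty\alpha\,vw^2
$$
for some $\alpha,\beta\in\bbC$. Since $p_i\neq0$, the conditions at $p_1$ and
$p_2$ become
$$
p_i(p_i+\gamma_\infty)\,\alpha=(1+\gamma_0p_i)\,\beta\qquad(i=1,2).
$$
The determinant of this system is $\pm(p_1-p_2)\Delta$. Its matrix is non-zero,
because $1+\gamma_0p_i$ cannot vanish for both $i$. So $h^0(\calM(3))$ is $0$
if $\Delta\neq0$ and $1$ if $\Delta=0$. As $\calM$ has rank two and degree
$-8$, this determines its splitting.
\proofend

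\begin{Cor}\label{cor:crit}
In the situation of Proposition \ref{prop:3311}, assume that $\tau(C)=48$.
If $\Delta\neq0$, then $C$ is free with exponents $(4,4)$.
If $\Delta=0$, then $r(C)=3$ and $\nu(C)=1$.
\end{Cor}

\proofstart
We have $c_2(\calE)=16$ by (\ref{eq:chern}), so Theorem \ref{thm:yo} gives the
first assertion. It also shows that $C$ is not free when $\Delta=0$.
In that case $r(C)\leq3$ by Theorem \ref{thm:nu}. A non-zero element of
$D_0(C)$ of least degree is not divisible by $u$, so it has non-zero
restriction to $H$. Hence $r(C)\geq3$. Now Theorem \ref{thm:nu} gives
$\nu(C)=16-15=1$.
\proofend

\section{Conic-line arrangements of degree nine}
\label{sec:nine}

We use affine coordinates $(x,y)$ in the chart $z=1$. For parameters $k,t$, let
$C_{k,t}$ be the union of the five lines
$$
X_\pm:\ x=\pm1,\qquad Y_\pm:\ y=\pm1,\qquad L:\ x=y
$$
and the two conics
$$
Q_\pm:\ (y\mp1)(x-t)=k\,(x\mp1)(y-t).
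$$
The line at infinity is not a component. We take $(k,t)$ in the connected open
set
$$
\calB=\bigl\{(k,t)\in\bbC^2\ \big|\
k(k-1)(t^2-1)\bigl(t^2-(2k-1)^2\bigr)\bigl(k^2t^2-(2-k)^2\bigr)\neq0\bigr\}.
$$
The curve $C_t$ of the introduction is $C_{-1,t}$. Solving the equation of
$Q_\pm$ for $x$ gives
\begin{equation}\label{eq:graph}
x=\frac{t\mp k}{1-k}-\frac{k(t\mp1)^2}{(1-k)\bigl((1-k)y+kt\mp1\bigr)} .
\end{equation}
In particular both conics are smooth. Put
$$
P=(0:1:0),\quad P'=(1:0:0),\quad N_\pm=(\pm1,\pm1),\quad T=(t,t).
$$

\begin{Lemma}\label{lem:sing}
For $(k,t)\in\calB$ the singular points of $C_{k,t}$ are the following.
\begin{center}
\begin{tabular}{c|l|l}
point&components&type\\ \hline
$P$&$X_+,X_-,Q_+,Q_-$&ordinary quadruple point\\
$P'$&$Y_+,Y_-,Q_+,Q_-$&ordinary quadruple point\\
$N_\pm$&$X_\pm,Y_\pm,L,Q_\pm$&ordinary quadruple points\\
$T$&$L,Q_+,Q_-$&$D_6$, the conics being tangent\\
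six more&$\{X_\pm,Y_\mp\}$, $\{X_\pm,Q_\mp\}$, $\{Y_\pm,Q_\mp\}$&nodes
\end{tabular}
\end{center}
Hence all the $C_{k,t}$ have the same combinatorics, their singularities are
quasi-homogeneous, and $\tau(C_{k,t})=48$. Every conic-line arrangement with
this combinatorics is projectively equivalent to one of them.
\end{Lemma}

\proofstart
The conic $Q_\pm$ passes through $P,P',N_\pm$ and $T$. Its tangent lines at
$P$ and $P'$ are
$$
x=\frac{t\mp k}{1-k}\qquad\mbox{and}\qquad y=\frac{\pm1-kt}{1-k}.
$$
The definition of $\calB$ makes the four tangents at $P$ distinct, and likewise
at $P'$. At $N_\pm$ the four slopes are $\infty,0,1,k$. At $T$ both conics are
tangent to the line $x-t=k(y-t)$, which is different from $L$. By B\'ezout's
theorem the conics have intersection multiplicity exactly two at $T$, and they
meet only at $P,P',T$.

By B\'ezout's theorem again,
$$
Q_\pm\cap X_\pm=\{P,N_\pm\},\quad
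Q_\pm\cap Y_\pm=\{P',N_\pm\},\quad
Q_\pm\cap L=\{N_\pm,T\}.
$$
In particular $Q_\mp$ misses $N_\pm$, and neither conic contains the point
$X_\pm\cap Y_\mp$. The conic $Q_\mp$ meets $X_\pm$ transversally at $P$ and at
one affine point. By what we have just seen, that point lies on no third
component. The same holds for $Q_\mp$ and $Y_\pm$. This accounts for all
intersections, and $\tau=4\cdot9+6+6=48$.

Conversely, take an arrangement with these incidences. No three of the lines
$X_\pm,Y_\pm$ are concurrent, so we can choose coordinates in which they have
the given equations. This fixes $P,P',N_\pm$ and $L$. The points $P,P',T$ lie
on a smooth conic, so $T$ is affine, say $T=(t,t)$, and $t\neq\pm1$.
A smooth conic through $P,P',N_\pm,T$ has the equation of $Q_\pm$ for some
$k_\pm\neq0,1$. Tangency at $T$ gives $k_+=k_-$. Transversality at $P$ and $P'$
gives the remaining conditions defining $\calB$.
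\proofend

We can now find the free members of this combinatorial type.

\begin{Thm}\label{thm:family}
Let $(k,t)\in\calB$. If $t\neq0$, then $C_{k,t}$ is free with exponents
$(4,4)$. If $t=0$, then $C_{k,t}$ is nearly free, and hence not free.
\end{Thm}

\proofstart
We apply Corollary \ref{cor:crit} to $H=X_+$, with coordinates
$u=x-z$, $v=y-z$, $w=z$. The quadruple points $N_+$ and $P$ are the points $0$
and $\infty$ of $H$. Put
$$
R=t+2k-1,\qquad R'=t-2k+1 .
$$
Both are non-zero on $\calB$. The two nodes on $H$ lie on $Y_-$ and on $Q_-$,
and they are
$$
p_1=-2,\qquad p_2=\frac{2(1-t)(1-k)}{R}.
$$

At $N_+$ the branches $Y_+,L,Q_+$ are, in the chart $w=1$,
$$
v=0,\qquad v=u,\qquad v=ku+\frac{k(k-1)}{1-t}\,u^2+O(u^3).
$$
Therefore
$$
\gamma_0=\frac1{1-t}.
$$

At $P$ we use the chart $v=1$. The branches $X_-,Q_+,Q_-$ have the form
$u=\xi w+cw^2+O(w^3)$. For $X_-$ we have $\xi_0=-2$ and $c_0=0$. For the
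conics, (\ref{eq:graph}) gives
$$
\xi_+=\frac{t-1}{1-k},\qquad \xi_-=\frac{R}{1-k},\qquad
c_\pm=-\frac{k(t\mp1)^2}{(1-k)^2}.
$$
Inverting the series gives $w=\xi^{-1}u-c\,\xi^{-3}u^2+O(u^3)$. So
Definition \ref{def:gamma} reads
$$
\gamma_\infty=
-\frac{c_+\xi_0\xi_-}{\xi_+(\xi_0-\xi_+)(\xi_--\xi_+)}
-\frac{c_-\xi_0\xi_+}{\xi_-(\xi_0-\xi_-)(\xi_+-\xi_-)} .
$$
The differences are
$$
\xi_0-\xi_+=-\frac{R'}{1-k},\qquad
\xi_0-\xi_-=-\frac{t+1}{1-k},\qquad
\xi_--\xi_+=\frac{2k}{1-k},
$$
and we obtain
$$
\gamma_\infty=\frac{(t-1)R}{R'}-\frac{t^2-1}{R}.
$$

Finally $p_2(1+\gamma_0p_1)=-2(1-k)(t+1)/R$ and $2(1-k)+(t-1)=R'$. Hence
\begin{align*}
\Delta&=-2+\frac{(t-1)R}{R'}-\frac{(t+1)R'}{R}\\
&=\frac{(R+R')\bigl((t-1)R-(t+1)R'\bigr)}{RR'}
=\frac{8(k-1)\,t^2}{RR'} .
\end{align*}
On $\calB$ this vanishes exactly when $t=0$.
\proofend

It remains to find a free member whose singularities are analytically the same
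as those of a non-free one.

\begin{Thm}\label{thm:main}
The arrangements $C=C_{-1,\sqrt{10}}$ and $C'=C_{-1,0}$ have the following
properties.
\begin{itemize}
\item[(a)] They have the same combinatorics, and all their singularities are
quasi-homogeneous.
\item[(b)] Corresponding singularities are analytically isomorphic.
\item[(c)] They belong to a connected equisingular family, and the pairs
$(\bbP^2,C)$ and $(\bbP^2,C')$ are homeomorphic.
\item[(d)] $C$ is free and $C'$ is not. More precisely, $\nu(C)=0$ and
$\nu(C')=1$.
\end{itemize}
\end{Thm}

\proofstart
The point $(-1,t)$ lies in $\calB$ if and only if $t\neq\pm1,\pm3$. So (a) and
(d) follow from Lemma \ref{lem:sing} and Theorem \ref{thm:family}.

For (b), nodes and $D_6$ points have no moduli, and the slopes at $N_\pm$ are
$\infty,0,1,-1$ for every $t$. At $P$ the tangents are $x=1$, $x=-1$,
$x=(t+1)/2$ and $x=(t-1)/2$. Their cross-ratio is
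$$
\lambda(t)=\frac{t^2-1}{t^2-9}.
$$
The same holds at $P'$, since $C_{-1,t}$ is symmetric in $x$ and $y$.
Now $\lambda(0)=1/9$ and $\lambda(\sqrt{10})=9$. Interchanging the last two
tangents inverts the cross-ratio, so the quadruple points are isomorphic.

For (c), Lemma \ref{lem:sing} shows that the family over $\calB$ is
equisingular. Blow up the points $P,P',N_\pm,T$ in every fibre, and then the
common tangent direction of the conics at $T$. The result is a smooth proper
family over $\calB$, in which the total transform is a relative normal crossing
divisor. By Ehresmann's theorem this family of pairs is trivial along a path in
$\calB$. The trivialization preserves the exceptional curves, so it descends to
a homeomorphism of the pairs in $\bbP^2$.
\proofend

\begin{Rem}
\normalfont
At $P$ and $P'$, the local isomorphisms in (b) match each line with the
corresponding line and interchange the branches of the two conics.
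\end{Rem}

\begin{Rem}
\normalfont
The derivation of degree three on $C'$ can be written down:
$$
\theta=(x^2-z^2)(3x+y)\,\del_x+(y^2-z^2)(x+3y)\,\del_y .
$$
It is clearly tangent to the five lines. For the equations
$q_\pm=2xy\mp(x+y)z$ of the conics, one has
$$
\theta q_\pm=\bigl(3x^2+2xy+3y^2\pm2(x+y)z-4z^2\bigr)\,q_\pm .
$$
A free curve with $d=9$ and $\tau=48$ must have exponents $(4,4)$. So this
gives an independent proof that $C'$ is not free.
\end{Rem}

\begin{Rem}
\normalfont
The restriction to lines and smooth conics is the substance of
Theorem \ref{thm:main}. If singular components are allowed, a jump already
occurs for the classical cuspidal quintics parametrized by
$(s^2:s^5+as^4:1)$, and we claim no novelty for this. They have singularities
$A_4$ and $E_8$, so $\tau=12$. A one-parameter group of projective symmetries
would have to rescale $s$, and such a group exists only for $a=0$.
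By Theorem \ref{thm:nu} the quintic is free exactly when $a\neq0$.
\end{Rem}

\section{Curves of even degree}
\label{sec:even}

All singularities in Lemma \ref{lem:sing} are quasi-homogeneous with log
canonical threshold at least $1/2$. Indeed, the threshold exceeds $1/2$ for
simple singularities and equals $1/2$ for an ordinary quadruple point.
We show that for this class of singularities the defect is topological in even
degree. For simple singularities the formula below, with $\varepsilon=0$, is
due to Dimca and Pokora \cite[Theorem 6.2]{dp}. The bound $r(C)\geq m-2$ in the
proof is a case of a theorem of Dimca and Sernesi \cite{dse}. The link between
derivations and the cohomology of cyclic covers is used in \cite{dst}.

Let $C=\{f=0\}$ have degree $2m\geq4$, and put $U=\bbP^2\setminus C$.
Let $\widetilde U\to U$ be the unramified double cover defined by $\sqrt f$.
Set $\varepsilon=1$ if the anti-invariant part of $H^1(\widetilde U,\bbC)$ is
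non-zero, and $\varepsilon=0$ otherwise.

\begin{Thm}\label{thm:even}
Suppose that every singularity of $C$ is quasi-homogeneous with log canonical
threshold at least $1/2$. Then
$$
\nu(C)=3m^2-3m+1-\tau(C)+2\varepsilon .
$$
\end{Thm}

\proofstart
The sheaf $\Omega^1(\log C)$ is dual to $\calE(1)$, so it is isomorphic to
$\calE(2m-2)$. Put
$$
V=H^0\bigl(\Omega^1(\log C)(-m)\bigr)\cong H^0(\calE(m-2)).
$$
For $\eta\in V$, the form $\sqrt f\,\eta$ is a regular anti-invariant
$1$-form on $\widetilde U$. We claim that we obtain in this way exactly the
anti-invariant forms with logarithmic poles at infinity.

Let $X\to\bbP^2$ be the minimal embedded resolution of $C$, and let $D$ be the
reduced total transform. Near a point of $C$, choose coordinates $(u,v)$, an
equation $g$ of $C$ and a weighted Euler field $\xi$ with $\xi g=g$.
By Saito's criterion \cite{sai}, $\xi$ and the Hamiltonian field of $g$ form a
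basis of the logarithmic vector fields. Up to sign the dual basis is
$$
\frac{dg}{g},\qquad \frac{\iota_\xi(du\wedge dv)}{g}.
$$
The flow of $\xi$ fixes every centre that is blown up, so $\xi$ lifts to a
vector field on $X$ tangent to $D$. The assumption on the threshold says that,
locally on $X$, the form $g^{-1/2}du\wedge dv$ is a logarithmic $2$-form
multiplied by non-negative half-integral powers of equations of components
of $D$. Hence $\sqrt g$ times either basis element is a logarithmic $1$-form
multiplied by such powers. Therefore $\sqrt f\,\eta$ is logarithmic on a normal
crossing compactification of $\widetilde U$ lying over $X$.

Conversely, an anti-invariant logarithmic form can be written as
$\sqrt f\,\eta$, with $\eta$ homogeneous of degree $-m$ and regular on $U$.
Near a smooth point of $C=\{g=0\}$ the cover has coordinates $(s,v)$ with
$s^2=g$. There the form is $s\,(a\,ds/s+b\,dv)$, where $a$ and $b$ are
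holomorphic functions of $(g,v)$. So $\eta$ is logarithmic along the smooth
part of $C$. Since $\Omega^1(\log C)$ is locally free, $\eta\in V$.
This proves the claim.

By Deligne \cite[\S3.2]{de}, logarithmic $1$-forms are closed and inject into
$H^1(\widetilde U,\bbC)$. Together with their complex conjugates they span this
space. Thus $V\neq0$ if and only if $\varepsilon=1$.

Next let $\eta$ be a section of $\Omega^1(\log C)(-m-1)$. Then
$\ell\sqrt f\,\eta$ is closed for every linear form $\ell$. So
$d(\ell/\ell')\wedge\eta=0$ for all non-zero linear forms $\ell,\ell'$, which
forces $\eta=0$. Hence $H^0(\calE(m-3))=0$.

It follows that $r(C)=m-2$ if $\varepsilon=1$, and $r(C)\geq m-1$ if
$\varepsilon=0$. In both cases Theorem \ref{thm:nu} gives
$\nu(C)=c_2(\calE)-m(m-1)+2\varepsilon$, and (\ref{eq:chern}) completes the
proof.
\proofend

The cover $\widetilde U$ is defined by sending every meridian of $C$ to $-1$.
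For quasi-homogeneous singularities $\tau(C)$ is the total Milnor number.
So the right-hand side of the formula depends only on the topology of the pair
$(\bbP^2,C)$, and we obtain the following.

\begin{Cor}
Among curves whose singularities are quasi-homogeneous with log canonical
threshold at least $1/2$, freeness is a topological invariant of $(\bbP^2,C)$
in every even degree $d\geq4$. It is not a topological invariant in degree
nine, even for conic-line arrangements.
\end{Cor}

\end{document}
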